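\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GRm}{\mathcal{R}m}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the curvature formulas for the canonical generalised Levi-Civita connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Abstract}
Cort\'es, Mackevicius, Mohaupt and Schiller have expressed the generalised Riemann tensor of the canonical generalised Levi-Civita connection of an exact Courant algebroid through classical data. We give a short, self-contained proof of their theorem, for any signature and any divergence operator. It rests on one identity for the change of the generalised Riemann tensor under a change of connection, obtained by completing a square. Because the cotangent bundle is isotropic, the identity can be applied starting from the ordinary Levi-Civita connection, although this has generalised torsion. The pure-type formula, the mixed-type formula and the vanishing of all other components then follow by substitution.

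\medskip
\noindent\textit{MSC classification}: 53D18.

\noindent\textit{Key words:} Courant algebroids, generalised connections, generalised Riemann tensor.

\section{Introduction}

This note concerns curvature in generalised geometry. The setting is an exact Courant algebroid $(E,\pi,\ip{\cdot,\cdot},[\cdot,\cdot])$ over a manifold $M$ of dimension $d\ge 2$, with a semi-Riemannian generalised metric $\G$ and a divergence operator $\dv$. In general many generalised Levi-Civita connections are compatible with these data. Cort\'es, Mackevicius, Mohaupt and Schiller \cite{CMMS} single out a canonical one, $D^{\G,\dv}$, and determine its generalised Riemann tensor. Our aim is a simpler proof of their result.

To state it we fix some notation. The generalised metric gives an orthogonal decomposition $E=E_+\oplus E_-$, a semi-Riemannian metric $g$ and a closed three-form $H$. Tensors on $M$ are evaluated on elements of $E$ through $\pi$. Let $\nabla$ be the Levi-Civita connection of $g$, with curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Define $H_X\in\so(TM)$ by $g(H_XY,Z)=H(X,Y,Z)$ and put
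\[
\Rm(a,b,v,w)=g(R(v,w)b,a),\qquad H^{(2)}(a,b,v,w)=g(H_ab,H_vw).
\]
Let $D^0$ be the canonical connection for the metric divergence $\dv^\G=\dv^g\circ\pi$, and define $e=e_++e_-$ by $\ip{e,\cdot}=\dv^\G-\dv$. Finally, for $f,u,v,w\in E_\pm$ let
\[
\chi_\pm^{f}(u,v,w)=\ip{u,v}\ip{f,w}-\ip{u,w}\ip{f,v}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{CMMS}}]\label{main}
The generalised Riemann tensor $\GRm^D$ of $D=D^{\G,\dv}$ is a section of
\begin{equation}\label{bundle}
\Sym^2\Lambda^2E_+^*\oplus\Sym^2\Lambda^2E_-^*\oplus
\big((E_+^*\wedge E_-^*)\vee(\Lambda^2E_+^*\oplus\Lambda^2E_-^*)\big).
\end{equation}
For $a,b,v,w\in\Gamma(E_\pm)$ and $\bar b\in\Gamma(E_\mp)$ one has
\begin{equation}\label{pure}
\begin{split}
&\pm\GRm^D(a,b,v,w)\\
&=\Rm(a,b,v,w)-\tfrac1{36}H^{(2)}(a,v,b,w)-\tfrac1{36}H^{(2)}(b,v,w,a)-\tfrac1{18}H^{(2)}(v,w,a,b)\\
&\quad\pm\frac1{2(d-1)}\Big\{[D^0_v\chi_\pm^{e_\pm}](w,b,a)-[D^0_w\chi_\pm^{e_\pm}](v,b,a)\\
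&\hspace{7em}+[D^0_b\chi_\pm^{e_\pm}](a,v,w)-[D^0_a\chi_\pm^{e_\pm}](b,v,w)\Big\}\\
&\quad+\frac1{2(d-1)^2}\Big\{2\G(e_\pm,e_\pm)\big[\G(w,a)\G(v,b)-\G(v,a)\G(w,b)\big]\\
&\hspace{7em}+\G(a,e_\pm)\big[\G(w,b)\G(v,e_\pm)-\G(v,b)\G(w,e_\pm)\big]\\
&\hspace{7em}+\G(b,e_\pm)\big[\G(v,a)\G(w,e_\pm)-\G(w,a)\G(v,e_\pm)\big]\Big\}
\end{split}
\end{equation}
and
\begin{equation}\label{mixed}
\begin{split}
&\pm2\GRm^D(a,\bar b,v,w)\\
&=\Rm(a,\bar b,v,w)\mp\tfrac12[\nabla_aH](\bar b,v,w)\pm\tfrac16[\nabla_{\bar b}H](a,v,w)\\
&\quad-\tfrac1{12}H^{(2)}(\bar b,w,a,v)-\tfrac1{12}H^{(2)}(w,a,\bar b,v)-\tfrac16H^{(2)}(a,\bar b,v,w)\\
&\quad\pm\frac1{d-1}[D^0_{\bar b}\chi_\pm^{e_\pm}](a,v,w).
\end{split}
\end{equation}
\end{theorem}

The proof in \cite{CMMS} expands the definition of the curvature four times: for pure and for mixed type, first with metric and then with general divergence. We expand it once, in Lemma~\ref{key}, without reference to types. We then apply the lemma to each of the two steps
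\[
\nabla\ \longrightarrow\ D^0=\nabla+A\ \longrightarrow\ D^{\G,\dv}=D^0+S .
\]

This way of building generalised Levi-Civita connections from $\nabla$ was used for curvature computations by Jur\v{c}o and Vysok\'y \cite[\S 6]{JV}. The second step connects two torsion-free connections, and there our lemma is equivalent to a variation formula of Hohm and Zwiebach \cite[(2.35)]{HZ}. In the first step the torsion changes, and their formula does not hold as it stands. Our observation is that, once its last term is written in terms of the skew-symmetrised difference tensor, the error is a difference of scalar products of one-forms, and so is zero.

In Section~\ref{sec:conn} we recall the definition of $D^{\G,\dv}$ and find $A$ and $S$. Section~\ref{sec:metric} contains the lemma and the first step, and Section~\ref{sec:general} the second step. In Section~\ref{sec:comp} we compare the argument with earlier ones. The proofs use only definitions from the works cited.

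\section{The canonical generalised connection}\label{sec:conn}

As usual, $\G$ identifies $E$ with $TM\oplus T^*M$ in such a way that $E_\pm=\{X\pm gX\}$ and
\begin{align*}
\ip{X+\xi,Y+\eta}&=\tfrac12\big(\xi(Y)+\eta(X)\big),\\
[X+\xi,Y+\eta]&=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi+H(X,Y,\cdot).
\end{align*}
On $E_\pm$ we have $\ip{\cdot,\cdot}=\pm\G=\pm\pi^*g$. Elements of $E_\pm$ are said to have \emph{type} $\pm$, and a tuple is \emph{pure} if all its entries have the same type.

Generalised connections preserve $\ip{\cdot,\cdot}$ by definition. The divergence of $D$ is $v\mapsto\tr(Dv)$, and its torsion is
\[
T^D(u,v,w)=\ip{D_uv-D_vu-[u,v],w}+\ip{D_wu,v}.
\]
Two generalised connections differ by a section $B$ of $E^*\otimes\so(E)$. We write
\[
B(u,v,w)=\ip{B_uv,w},\quad
\partial B(u,v,w)=\sum_{\mathrm{cycl}}B(u,v,w),\quad
(\tr B)(v)=\tr(u\mapsto B_uv).
\]

Setting $\nabla_u=\nabla_{\pi u}$ on $TM\oplus T^*M$ makes $\nabla$ a generalised connection with divergence $\dv^\G$. It preserves $E_\pm$ and commutes with $\pi$. The classical identity
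\[
(\mathcal L_X\eta-\iota_Yd\xi)(Z)=(\nabla_X\eta-\nabla_Y\xi)(Z)+\eta(\nabla_ZX)+(\nabla_Z\xi)(Y)
\]
gives
\begin{equation}\label{bracket}
\ip{[u,v],w}=\ip{\nabla_uv-\nabla_vu,w}+\ip{\nabla_wu,v}+\tfrac12H(u,v,w).
\end{equation}
Hence the torsion of $\nabla+B$ is $\partial B-\frac12H$.

The canonical connection is defined in \cite[\S 2]{CMMS} as follows. For $v\in\Gamma(E_\pm)$ put $\tilde D_uv=\nabla_uv$ if $u\in\Gamma(E_\pm)$, and $\tilde D_uv=[u,v]_\pm$ if $u\in\Gamma(E_\mp)$. Then
\[
D^0=\tilde D-\tfrac13T^{\tilde D},\qquad D^{\G,\dv}=D^0+S.
\]
Here $S$ is a section of the prolongation $\mathcal P=\so(E_+)^{\langle1\rangle}\oplus\so(E_-)^{\langle1\rangle}$, which consists of the tensors $B$ that are supported on pure triples and satisfy $\partial B=0$. It is required to satisfy $\tr S=-\ip{e,\cdot}$ and to be perpendicular to the kernel of $\tr:\mathcal P\to E^*$.

\begin{proposition}\label{conn}
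\begin{enumerate}
\item The tensor $A=D^0-\nabla$ satisfies $\partial A=\frac12H$. Each $A_u$ preserves $E_\pm$, and under $\pi:E_\pm\cong TM$,
\begin{equation}\label{A}
A_u|_{E_\pm}=\pm\lambda^\pm_uH_u,\qquad
\lambda^\pm_u=\begin{cases}1/6,&u\in E_\pm,\\ 1/2,&u\in E_\mp.\end{cases}
\end{equation}
\item The conditions on $S$ have the unique solution $S=\chi^e/(d-1)$, where $\chi^f$ denotes $\chi_+^{f_+}+\chi_-^{f_-}$, extended by zero to non-pure triples.
\end{enumerate}
\end{proposition}

\begin{proof}
1. By \eqref{bracket}, $\tilde D-\nabla$ equals $\frac12H$ on triples of type $(\mp,\pm,\pm)$ and vanishes on triples of all other types. A non-pure triple has exactly one cyclic permutation of type $(\mp,\pm,\pm)$. Therefore $T^{\tilde D}=\partial(\tilde D-\nabla)-\frac12H$ is zero on non-pure triples and is $-\frac12H$ on pure ones. Subtracting $\frac13T^{\tilde D}$ adds $\frac16H$ on pure triples, which proves the assertions.

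2. The scalar product on $\mathcal P$ is nondegenerate, since $\mathcal P$ is the kernel of the self-adjoint projection $\frac13\partial$ of $\bigoplus_\pm E_\pm^*\otimes\Lambda^2E_\pm^*$. The definition of $\chi^f$ gives $\chi^f\in\mathcal P$ and
\[
\ip{\chi^f,B}=-2(\tr B)(f)\quad(B\in\mathcal P),\qquad \tr\chi^f=(1-d)\ip{f,\cdot}.
\]
By the first equation $f\mapsto-\frac12\chi^f$ is the adjoint of $\tr$, so its image is $(\ker\tr)^\perp$. By the second, $\chi^f$ has trace $-\ip{e,\cdot}$ exactly when $f=e/(d-1)$.
\end{proof}

\section{Curvature in the case of metric divergence}\label{sec:metric}

For a generalised connection $D$ put $D^2_{v,w}=D_vD_w-D_{D_vw}$ and $R^D(v,w)=D^2_{v,w}-D^2_{w,v}$, and define $(Dv)^*w\in\Gamma(E)$ by $\ip{(Dv)^*w,u}=\ip{D_uv,w}$. The generalised Riemann tensor, in the normalisation of \cite[(3.1)]{CMMS}, is given by
\begin{equation}\label{def}
2\GRm^D(a,b,v,w)=\ip{R^D(v,w)b,a}+\ip{R^D(b,a)v,w}-\ip{(Dv)^*w,(Db)^*a}.
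\end{equation}
We use this expression also when $D$ has torsion, and we do not assume that it is a tensor.

For $D=\nabla$ it is easy to evaluate. The operator $R^\nabla(v,w)$ is the ordinary curvature $R(v,w)$ acting on $TM\oplus T^*M$. Since $\nabla_u=0$ for $u\in T^*M$, the sections $(\nabla v)^*w$ and $(\nabla b)^*a$ lie in $(T^*M)^\perp=T^*M$, so their scalar product is zero. Thus
\begin{equation}\label{start}
2\GRm^\nabla(a,b,v,w)=\ip{R(v,w)b,a}+\ip{R(b,a)v,w}.
\end{equation}

\begin{lemma}\label{key}
Let $D$ be a generalised connection and $B\in\Gamma(E^*\otimes\so(E))$. Put
\[
C(v,w)=(D_vB)_w-(D_wB)_v+[B_v,B_w],\qquad \tau_B(v,w)=B_vw-B_wv.
\]
Suppose that either \textup{(i)} $\partial B=0$, or \textup{(ii)} $D=\nabla$ and $\partial B=\frac12H$. Then
\begin{equation}\label{change}
\begin{split}
&2\big(\GRm^{D+B}-\GRm^D\big)(a,b,v,w)\\
&\qquad=\ip{C(v,w)b,a}+\ip{C(b,a)v,w}+\ip{\tau_B(v,w),\tau_B(b,a)}.
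\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $D'=D+B$. By the Leibniz rule,
\[
(D')^2_{v,w}=D^2_{v,w}+(D_vB)_w+B_vB_w-D'_{B_vw}+(B_vD_w+B_wD_v).
\]
The last bracket is symmetric in $v,w$, so $R^{D'}(v,w)=R^D(v,w)+C(v,w)-D'_{\tau_B(v,w)}$. Abbreviate
\begin{align*}
s&=\tau_B(v,w),& x&=(Dv)^*w,& x'&=(D'v)^*w,\\
t&=\tau_B(b,a),& y&=(Db)^*a,& y'&=(D'b)^*a.
\end{align*}
By \eqref{def}, the left-hand side of \eqref{change} minus the right-hand side is
\begin{equation}\label{square}
\ip{x,y}-\ip{x',y'}-\ip{s,y'}-\ip{x',t}-\ip{s,t}=\ip{x,y}-\ip{x'+s,\,y'+t}.
\end{equation}
For every $u\in E$ we have
\[
\ip{x'+s,u}=\ip{x,u}+B(u,v,w)+B(v,w,u)-B(w,v,u)=\ip{x,u}+\partial B(u,v,w),
\]
and likewise $\ip{y'+t,u}=\ip{y,u}+\partial B(u,b,a)$. In case (i) this says that $x'+s=x$ and $y'+t=y$. In case (ii) it shows that $x'+s$ and $y'+t$, like $x$ and $y$, lie in the isotropic bundle $(T^*M)^\perp=T^*M$. In both cases \eqref{square} vanishes.
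\end{proof}

The right-hand sides of \eqref{start} and \eqref{change} are sections of $\Sym^2\Lambda^2E^*$, because $R$ and $C$ are $\so(E)$-valued two-forms and $\tau_B$ is an $E$-valued two-form. By Proposition~\ref{conn}, case (ii) applies to $B=A$ and case (i) to $B=S$. So the generalised Riemann tensors of $D^0$ and $D^{\G,\dv}$ are sections of $\Sym^2\Lambda^2E^*$ as well.

\begin{theorem}\label{metric}
Theorem~\ref{main} holds for $e=0$, that is, for $D=D^0$.
\end{theorem}

\begin{proof}
Equation \eqref{start} and Lemma~\ref{key}(ii) give
\begin{equation}\label{master}
2\GRm^{D^0}(a,b,v,w)=\ip{F(v,w)b,a}+\ip{F(b,a)v,w}+\ip{\tau_A(v,w),\tau_A(b,a)},
\end{equation}
where $F(v,w)=R(v,w)+(\nabla_vA)_w-(\nabla_wA)_v+[A_v,A_w]$ preserves $E_\pm$. The identifications $E_\pm\cong TM$ are $\nabla$-parallel. So for $a,b\in E_\pm$ and $v,w$ of any types, \eqref{A} yields
\begin{equation}\label{F}
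\begin{split}
\ip{F(v,w)b,a}={}&\pm\big(\Rm+\lambda^\pm_v\lambda^\pm_wK\big)(a,b,v,w)\\
&+\lambda^\pm_w[\nabla_vH](w,b,a)-\lambda^\pm_v[\nabla_wH](v,b,a),
\end{split}
\end{equation}
where
\[
K(a,b,v,w)=g([H_v,H_w]b,a)=-H^{(2)}(a,v,b,w)-H^{(2)}(b,v,w,a).
\]
Both $\Rm$ and $K$ are unchanged by the exchange $(v,w)\leftrightarrow(b,a)$. Also by \eqref{A}, for $v,w\in E_\pm$ the vector $\tau_A(v,w)$ lies in $E_\pm$ and has anchor $\pm\frac13H_vw$. Lastly, $dH=0$ means that
\begin{equation}\label{dH}
[\nabla_vH](w,b,a)-[\nabla_wH](v,b,a)+[\nabla_bH](a,v,w)-[\nabla_aH](b,v,w)=0.
\end{equation}
We can now read off the components.

\emph{Pure type.} Let $a,b,v,w\in E_\pm$. All coefficients $\lambda$ equal $\frac16$, so the derivatives of $H$ in \eqref{master} cancel by \eqref{dH}. What remains is
\[
\pm2\GRm^{D^0}(a,b,v,w)=2\big(\Rm+\tfrac1{36}K\big)(a,b,v,w)+\tfrac13\cdot\tfrac13\,H^{(2)}(v,w,b,a).
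\]
This is \eqref{pure} with $e=0$.

\emph{Mixed type.} Let $a,v,w\in E_\pm$ and $\bar b\in E_\mp$. The first term of \eqref{master} is zero. In the second, $\lambda^\pm_{\bar b}=\frac12$ and $\lambda^\pm_a=\frac16$. In the third only the $E_\pm$-component $A_{\bar b}a$ of $\tau_A(\bar b,a)$ contributes, and its anchor is $\pm\frac12H_{\bar b}a$. Hence
\begin{align*}
\pm2\GRm^{D^0}(a,\bar b,v,w)={}&\big(\Rm+\tfrac1{12}K\big)(a,\bar b,v,w)+\tfrac13\cdot\tfrac12\,H^{(2)}(v,w,\bar b,a)\\
&\pm\tfrac16[\nabla_{\bar b}H](a,v,w)\mp\tfrac12[\nabla_aH](\bar b,v,w).
\end{align*}
This is \eqref{mixed} with $e=0$.

\emph{Other types.} The summands of $\Sym^2\Lambda^2E^*$ missing from \eqref{bundle} are $\Lambda^2E_+^*\vee\Lambda^2E_-^*$ and $\Sym^2(E_+^*\wedge E_-^*)$. For the first, let $a,b\in E_+$ and $v,w\in E_-$. The last term of \eqref{master} is zero and all coefficients $\lambda$ equal $\frac12$. The two copies of $\Rm+\frac14K$ have opposite signs, and the derivatives of $H$ cancel by \eqref{dH}. For the second, let $a,v\in\Gamma(E_+)$ and $b,w\in\Gamma(E_-)$. Then each term of \eqref{def} is zero, since $D^0$ preserves $E_\pm$.
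\end{proof}

\section{Curvature for a general divergence operator}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\chi=\chi^e$, so that $D=D^0+\chi/(d-1)$. Lemma~\ref{key}(i) gives
\[
2\big(\GRm^D-\GRm^{D^0}\big)(a,b,v,w)=\frac{L}{d-1}+\frac{N}{(d-1)^2},
\]
where
\begin{align*}
L&=[D^0_v\chi](w,b,a)-[D^0_w\chi](v,b,a)+[D^0_b\chi](a,v,w)-[D^0_a\chi](b,v,w),\\
N&=\ip{[\chi_v,\chi_w]b,a}+\ip{[\chi_b,\chi_a]v,w}+\ip{\tau_\chi(v,w),\tau_\chi(b,a)}.
\end{align*}

The tensor $\chi$ is supported on pure triples, and so is $D^0_u\chi$, because $D^0$ preserves $E_\pm$. Hence $N=0$ unless all four arguments have the same type, and $L=0$ unless at least three do. For $a,v,w\in E_\pm$ and $b=\bar b\in E_\mp$ the only surviving term is $L=[D^0_{\bar b}\chi](a,v,w)$. With Theorem~\ref{metric}, this proves \eqref{mixed} and shows that $\GRm^D$ is a section of \eqref{bundle}.

Now let $a,b,v,w\in E_\pm$. Then $L$ is the first curly bracket in \eqref{pure}, and it remains to compute $N$. Write $f=e_\pm$ and $f_u=\ip{f,u}$, so that $\chi_vb=\ip{v,b}f-f_bv$. Put
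\begin{align*}
P&=\ip{f,f}\big[\ip{w,a}\ip{v,b}-\ip{v,a}\ip{w,b}\big],\\
Q&=f_a\big[\ip{w,b}f_v-\ip{v,b}f_w\big]+f_b\big[\ip{v,a}f_w-\ip{w,a}f_v\big].
\end{align*}
We have
\begin{align*}
\ip{\tau_\chi(v,w),\tau_\chi(b,a)}&=\ip{f_vw-f_wv,\;f_ba-f_ab}=-Q,\\
\ip{\chi_vb,\chi_wa}&=\ip{f,f}\ip{v,b}\ip{w,a}-\ip{v,b}f_wf_a-\ip{w,a}f_vf_b+\ip{v,w}f_af_b.
\end{align*}
Subtracting from the second line the same expression with $v$ and $w$ interchanged gives $\ip{[\chi_v,\chi_w]b,a}=P+Q$. Both $P$ and $Q$ are unchanged by $(v,w)\leftrightarrow(b,a)$, so
\[
N=2(P+Q)-Q=2P+Q.
\]
Each monomial here has three factors $\ip{\cdot,\cdot}=\pm\G$. Thus $\pm N$ is the second curly bracket in \eqref{pure}, and \eqref{pure} follows from Theorem~\ref{metric}.
\end{proof}

\section{Comparison with the literature}\label{sec:comp}

\paragraph{The original proof.}
Lemma~\ref{key} replaces the four expansions of second derivatives in \cite[Theorems 3.5, 3.6, 4.1 and 4.2]{CMMS}. It holds for arbitrary sections, so no sections adapted to a point are chosen, and both signs are treated together. The tensor property, the symmetries and the decomposition \eqref{bundle} are recalled in \cite{CMMS} from earlier work, see \cite{CS}. Here they come out of the same computation, without the Bianchi identity.

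The last term of \eqref{def}, a trace over all of $E$, is never evaluated for $D^0$ or $D^{\G,\dv}$, since it is absorbed into the square \eqref{square}. This removes the cancellations between contributions of $E_+$ and $E_-$. In \cite{CMMS} the coefficient of $H^{(2)}(v,w,b,a)$ in $\pm2\GRm^{D^0}$ arises as $\frac14-\frac1{36}-\frac19$ in pure type and as $\frac14-\frac1{12}$ in mixed type. Above it appears directly as $\frac13\cdot\frac13$ and $\frac13\cdot\frac12$. The closing identity $N=2P+Q$ is common to both proofs. Proposition~\ref{conn} recovers \cite[Propositions 3.2 and 3.4]{CMMS}, and the same connection appears in \cite{GFS}.

\paragraph{Variation formulas.}
If $\partial B=0$, then $\ip{\tau_B(v,w),\cdot}=-B(\cdot,v,w)$. The last term of \eqref{change} is then equal to $\ip{B(\cdot,v,w),B(\cdot,b,a)}$, which is its form in \cite[(2.35)]{HZ} and in the proof of \cite[Theorem 4.1]{CMMS}. For $B=A$ the two forms differ. On $E_+$ ours equals $\frac19H^{(2)}(v,w,b,a)$, whereas the other equals $-\frac29H^{(2)}(v,w,b,a)$. It is the use of $\tau_B$ that lets one formula serve for both steps. Jur\v{c}o and Vysok\'y \cite[\S 6]{JV} also start from $\nabla$, with the aim of computing Ricci and scalar curvatures.

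\paragraph{Bismut connections.}
Mixed-type curvatures were computed by means of the connections $\nabla^\pm=\nabla\pm\frac12H$ by Garcia-Fernandez \cite{GF} and by Garcia-Fernandez and Streets \cite[\S 3.4]{GFS}. Cavalcanti, Pedregal and Rubio \cite{CPR} do this for all metric generalised connections with pure-type torsion on transitive Courant algebroids. The curvature operators considered there do not include the pure-type component. The vanishing of the $\Lambda^2E_+^*\vee\Lambda^2E_-^*$-component in Theorem~\ref{metric} amounts to the classical symmetry between the curvatures of $\nabla^+$ and $\nabla^-$ for closed $H$, see \cite{Bismut} and \cite[\S 3]{CPR}.

\begin{thebibliography}{9}

\bibitem{CMMS} V.~Cort\'es, M.~Mackevicius, T.~Mohaupt and O.~Schiller, \emph{The canonical generalised Levi-Civita connection and its curvature}, arXiv:2507.17604.

\bibitem{JV} B.~Jur\v{c}o and J.~Vysok\'y, \emph{Courant algebroid connections and string effective actions}, arXiv:1612.01540.

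\bibitem{HZ} O.~Hohm and B.~Zwiebach, \emph{On the Riemann tensor in double field theory}, JHEP 05 (2012) 126, arXiv:1112.5296.

\bibitem{CS} V.~Cort\'es and O.~Schiller, \emph{Exterior generalised geometry}, arXiv:2507.12362.

\bibitem{GFS} M.~Garcia-Fernandez and J.~Streets, \emph{Generalized Ricci Flow}, University Lecture Series 76, American Mathematical Society, 2021, arXiv:2008.07004.

\bibitem{GF} M.~Garcia-Fernandez, \emph{Torsion-free generalized connections and heterotic supergravity}, Comm. Math. Phys. 332 (2014), 89--115, arXiv:1304.4294.

\bibitem{CPR} G.~R.~Cavalcanti, J.~Pedregal and R.~Rubio, \emph{Flat generalized connections on Courant algebroids}, arXiv:2503.21881.

\bibitem{Bismut} J.-M.~Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. 284 (1989), 681--699.

\end{thebibliography}

\end{document}
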